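\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\ulc}{{\mathfrak{c}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\trace}{{\operatorname{trace}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Left ideals and involutions in Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} By a theorem of Geck, a left cell of a finite Coxeter
group contains as many involutions as its cell module has simple summands,
for any choice of weights. We give a short proof which takes place in the
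real group algebra. It needs no asymptotic ring and no representation theory
of Hecke algebras. The only property of the Kazhdan--Lusztig basis that it
uses is the symmetry under $w\mapsto w^{-1}$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

Suppose that every irreducible complex representation of a finite group $G$
can be written with real matrices. The Frobenius--Schur count of the
involutions in $G$ (among which we include the identity) then comes from
computing one trace in two ways. The linear map $\dagger$ on $\R[G]$ given
by $g^\dagger=g^{-1}$ permutes the group elements, and in a suitable
Wedderburn decomposition it transposes matrices. The purpose of this note
is to show that the same computation counts the involutions in a
Kazhdan--Lusztig cell.

Let $(W,S)$ be a finite Coxeter system with length function $l$, and let
$L\colon W\rightarrow\Z_{\geq 0}$ be a weight function; thus
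$L(xy)=L(x)+L(y)$ whenever $l(xy)=l(x)+l(y)$. Zero weights are allowed.
These data determine a partition of $W$ into left cells and, for each left
cell $\Gamma$, a $W$-module $[\Gamma]_1$. The definitions, due to Kazhdan
and Lusztig \cite{KaLu} and Lusztig \cite{Lu83}, are recalled in
Section~\ref{sec2}. We put $X_{(2)}=\{w\in X\mid w^2=1\}$ for
$X\subseteq W$, and we write $n(M)$ for the number of simple summands of a
semisimple module $M$, counted with multiplicity.

\begin{thm}[Geck \protect{\cite[Theorem~1.1]{Ge}}] \label{main}
Every left cell $\Gamma$ of $W$ satisfies
\[ |\Gamma_{(2)}|=n([\Gamma]_1).\]
\end{thm}

The case of classical Weyl groups with equal parameters goes back to Lusztig
\cite[12.17]{LuBook}; for applications of the theorem, see Marberg \cite{Ma}
and Bonnaf\'e--Geck \cite{BoGe}. The only earlier proof for all $W,L$ that
we know of is the one in \cite{Ge}. It extends the Frobenius--Schur indicator
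to symmetric algebras and applies it to subalgebras of $\tilde{J}$, a version
of Lusztig's asymptotic ring built from leading matrix coefficients of
representations of the generic Hecke algebra \cite[Chap.~1]{GeJa}. The cells
and multiplicities for $\tilde{J}$ must then be compared with those for $W$.

From \cite[Prop.~2.6, Lemma~3.3]{Ge} we keep the idea of obtaining the number
of involutions as the trace of an anti-involution on a subalgebra. The use of
intersections $\Gamma\cap\Gamma^{-1}$ in this context goes back to
\cite[12.15]{LuBook}. Our observation is that suitable subalgebras already
exist in $\R[W]$, provided that one replaces a single cell by a set $X$ which
is downward closed for the left preorder. Such a set defines a left ideal $I$
of $\R[W]$. The trace of $\dagger$ on $I\cap I^\dagger$ is $n(I)$ when
computed with matrix units (Section~\ref{sec1}), and $|X_{(2)}|$ when
computed with the Kazhdan--Lusztig basis (Section~\ref{sec2}). As a left cell
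is the difference of two such sets, the theorem follows.

We quote two results, both of which are also used in \cite{Ge}: the existence
and uniqueness of the Kazhdan--Lusztig basis, and the fact that $\R$ is a
splitting field for $W$. The method also recovers two further results of
\cite{Ge}; see Corollaries~\ref{corhom} and~\ref{cortwo}.

\section{Left ideals and transposition} \label{sec1}

In this section, $G$ is a finite group for which $\R$ is a splitting field,
and $\dagger$ is the anti-involution of $\R[G]$ defined above. For any
subspace $I\subseteq\R[G]$, the intersection $I\cap I^\dagger$ is stable
under $\dagger$.

\begin{prop} \label{key} If $I$ is a left ideal of $\R[G]$, then
\[ \trace(\dagger,\,I\cap I^\dagger)=n(I).\]
\end{prop}

\begin{proof} Every real representation of $G$ has an invariant inner
product, so we may write the irreducible representations with orthogonal
matrices. Since $\R$ is a splitting field, they give an isomorphism of
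algebras
\[ \R[G]\cong M_{d_1}(\R)\oplus\cdots\oplus M_{d_r}(\R),\]
and by orthogonality $\dagger$ becomes transposition in each summand. The
ideal $I$ is the direct sum of its intersections with the summands, and both
sides of the formula are additive. So it is enough to treat a left ideal $I$
of $M_d(\R)$.

Left multiplication by a matrix unit $e_{ij}$ moves row $j$ to position $i$
and erases the other rows. Hence $I$ consists of all matrices whose rows lie
in a certain subspace $V\subseteq\R^d$. Let $m=\dim V$. For an orthogonal
matrix $Q$, the automorphism $a\mapsto Q^{-1}aQ$ commutes with transposition
and replaces $V$ by $VQ$. We may therefore assume that $V$ is spanned by the
first $m$ unit vectors. Then
\[ I=\langle e_{ij}\mid j\leq m\rangle_\R \qquad\mbox{and}\qquad
I\cap I^\dagger=\langle e_{ij}\mid i,j\leq m\rangle_\R.\]
Thus $I$ is the direct sum of $m$ columns, each a simple module, and so
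$n(I)=m$. Transposition permutes the displayed basis of $I\cap I^\dagger$
with exactly $m$ fixed points, so its trace is $m$ as well.
\end{proof}

\begin{exmp} For $I=\R[G]$, the proposition says that $G$ has
$d_1+\cdots+d_r$ involutions. This is the classical count; compare
\cite[\S 5.1]{Et}.
\end{exmp}

The next remark is needed only for Corollary~\ref{corhom}.

\begin{rem} \label{remhom} For left ideals $I,I'$ of $\R[G]$, we have
\[ \dim\Hom_{\R[G]}(I,I')=\dim\bigl(I\cap (I')^\dagger\bigr).\]
Again it suffices to work in $M_d(\R)$. Let $I,I'$ correspond to subspaces
$V,V'$ of dimensions $m,m'$. They are sums of $m$ and $m'$ copies of the
absolutely simple module $\R^d$, so the left hand side is $mm'$. The space
$I\cap(I')^\dagger$ consists of the matrices with rows in $V$ and columns in
$V'$. This is $V'\otimes V$, which also has dimension $mm'$.
\end{rem}

\section{The ideals $I_X$} \label{sec2}

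We return to $W$ and $L$. Every irreducible complex representation of $W$
can be realised over $\R$; see \cite[6.3.8]{GePf}. So Section~\ref{sec1}
applies to $G=W$.

Let $A=\Z[v,v^{-1}]$. The Hecke algebra $\cH$ is the $A$-algebra with basis
$\{T_w\mid w\in W\}$ and relations
\[ T_xT_y=T_{xy}\ \mbox{ if $l(xy)=l(x)+l(y)$},\qquad
(T_s-v^{L(s)})(T_s+v^{-L(s)})=0\ \mbox{ for $s\in S$}.\]
It has a ring involution $h\mapsto\overline{h}$ with $\overline{v}=v^{-1}$
and $\overline{T_w}=T_{w^{-1}}^{-1}$. By \cite[Theorem~5.2]{Lu03}, which
holds for every weight function, there is for each $w\in W$ a unique
$C_w\in\cH$ such that
\begin{equation} \label{eqKL}
\overline{C_w}=C_w \qquad\mbox{and}\qquad
C_w-T_w\in\sum_{y\in W} v^{-1}\Z[v^{-1}]\,T_y,
\end{equation}
and these elements form an $A$-basis of $\cH$, the Kazhdan--Lusztig basis.
Under the specialisation $v\mapsto 1$, $T_w\mapsto w$, it becomes a basis
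$\{b_w\mid w\in W\}$ of $\R[W]$.

We recall the standard symmetry of this basis. The relations show that
$T_w\mapsto T_{w^{-1}}$ defines an $A$-linear anti-automorphism of $\cH$.
It commutes with the bar involution, since both composites send $v^kT_w$ to
$v^{-k}T_w^{-1}$. By the uniqueness in \eqref{eqKL}, it sends $C_w$ to
$C_{w^{-1}}$. Setting $v=1$, we get
\begin{equation} \label{eqsym}
b_w^\dagger=b_{w^{-1}}\qquad\mbox{for all $w\in W$}.
\end{equation}

Let $\leq_L$ be the preorder on $W$ generated by declaring $y\leq_L w$
whenever $C_y$ occurs in $hC_w$ for some $h\in\cH$. Its equivalence classes
are the {\em left cells}. Call $X\subseteq W$ {\em closed} if $y\leq_L w$ and
$w\in X$ imply $y\in X$. For any $X\subseteq W$, put
\[ I_X=\langle b_w\mid w\in X\rangle_\R\subseteq\R[W].\]
If $X$ is closed, then $I_X$ is a left ideal, by the definition of $\leq_L$.
For a left cell $\Gamma$, the set
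$X=\{y\in W\mid y\leq_L w\mbox{ for some }w\in\Gamma\}$ is closed, and so is
$X\setminus\Gamma$. The {\em cell module} is, by definition,
\begin{equation} \label{eqcell}
[\Gamma]_1=I_X/I_{X\setminus\Gamma}.
\end{equation}
(This module is defined over $\Z$, and $n([\Gamma]_1)$ is the same over $\R$
as over any other splitting field contained in $\C$. Some authors use the
other Kazhdan--Lusztig basis. This gives the same cells and tensors
$[\Gamma]_1$ with the sign character, which does not affect $n([\Gamma]_1)$
either.)

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X\subseteq W$ be closed. By \eqref{eqsym}, we have
$I_X^\dagger=I_{X^{-1}}$. Since $I_X$ and $I_{X^{-1}}$ are spanned by subsets
of one basis, $I_X\cap I_X^\dagger$ has the basis
$\{b_w\mid w\in X\cap X^{-1}\}$. The map $\dagger$ permutes this basis, and
it fixes $b_w$ exactly when $w\in X_{(2)}$. So Proposition~\ref{key} gives
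\begin{equation} \label{eqclosed}
n(I_X)=\trace(\dagger,\,I_X\cap I_X^\dagger)=|X_{(2)}|.
\end{equation}
Applying this to the two closed sets in \eqref{eqcell}, we obtain
\[ n([\Gamma]_1)=n(I_X)-n(I_{X\setminus\Gamma})
=|X_{(2)}|-|(X\setminus\Gamma)_{(2)}|=|\Gamma_{(2)}|.\qedhere\]
\end{proof}

\begin{cor}[Geck \protect{\cite[Cor.~3.9]{Ge}}; Lusztig
\protect{\cite[12.15]{LuBook}} for equal parameters] \label{corhom}
Any two left cells $\Gamma,\Gamma'$ satisfy
\[ \dim\Hom_{\R[W]}([\Gamma]_1,[\Gamma']_1)=|\Gamma\cap(\Gamma')^{-1}|.\]
\end{cor}

\begin{proof} For closed sets $X,Y$, Remark~\ref{remhom} and \eqref{eqsym}
show that
\[ f(X,Y):=\dim\Hom_{\R[W]}(I_X,I_Y)=|X\cap Y^{-1}|.\]
Let $X,Y$ be attached to $\Gamma,\Gamma'$ as in \eqref{eqcell}. By Maschke's
theorem, $I_X\cong I_{X\setminus\Gamma}\oplus[\Gamma]_1$ and
$I_Y\cong I_{Y\setminus\Gamma'}\oplus[\Gamma']_1$. Hence both sides of the
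asserted formula are equal to
\[ f(X,Y)-f(X\setminus\Gamma,Y)-f(X,Y\setminus\Gamma')
+f(X\setminus\Gamma,Y\setminus\Gamma').\qedhere\]
\end{proof}

Using products $hC_wh'$ in place of $hC_w$, one defines the preorder
$\leq_{LR}$ and the {\em two-sided cells}. For a two-sided cell $\ulc$, let
$\cF(\ulc)$ be the set of simple $\R[W]$-modules, up to isomorphism, which
occur in $[\Gamma]_1$ for some left cell $\Gamma\subseteq\ulc$.

\begin{cor}[Geck \protect{\cite[Cor.~3.12]{Ge}}] \label{cortwo}
We have $|\ulc_{(2)}|=\sum_{E\in\cF(\ulc)}\dim E$.
\end{cor}

\begin{proof} Let $X=\{y\in W\mid y\leq_{LR}w\mbox{ for some }w\in\ulc\}$.
The sets $X$ and $X\setminus\ulc$ are closed, so
$M=I_X/I_{X\setminus\ulc}$ satisfies $n(M)=|\ulc_{(2)}|$ by
\eqref{eqclosed}. Adding the left cells in $\ulc$ to $X\setminus\ulc$ one at
a time, in an order compatible with $\leq_L$, filters $M$ by their cell
modules. So the simple constituents of $M$ are the members of $\cF(\ulc)$.
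Finally, $I_X$ and $I_{X\setminus\ulc}$ are two-sided ideals, hence sums of
Wedderburn components of $\R[W]$. Each constituent $E$ of $M$ therefore has
multiplicity $\dim E$.
\end{proof}

\begin{rem} \label{finrem} The Hecke algebra served only to define the cells
and to supply \eqref{eqsym}. So the proofs apply without change to
non-negative weights in any totally ordered abelian group. The other input,
that $\R$ is a splitting field, involves neither $L$ nor cells, and any proof
of Theorem~\ref{main} over $\C$ must use it or reprove it. Indeed, summing
over all left cells gives $|W_{(2)}|=\sum_\chi\chi(1)$, where $\chi$ runs
over the irreducible complex characters, and this forces every
Frobenius--Schur indicator of $W$ to be $1$.
\end{rem}

\end{document}
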